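\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mod}{\mathrm{Mod}^*}
\newcommand{\Nst}{N_{\mathrm{st}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title[Counting maximum complete 1-systems]{Counting systems of curves that pairwise intersect exactly once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(g)$ be the number of mapping class group orbits of systems of $2g+1$ simple closed curves on a closed orientable surface of genus $g$, any two of which intersect exactly once. Aougab and Gaster proved that $\log N(g)$ has order between $g$ and $g^2\log g$, and conjectured that $N(g)$ grows at least factorially. We prove that $\log N(g)$ has order between $g^{4/3}$ and $g^{3/2}$, which settles their conjecture. For systems built by repeatedly stabilizing along curves, a class containing all of their examples, we show that $4/3$ is the correct exponent. We also exhibit a system that is not a stabilization, answering one of their questions.
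\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Write $S_g$ for the closed orientable surface of genus $g$ and $\Mod(S_g)$ for its extended mapping class group. A \emph{complete $1$-system} on $S_g$ is a set of isotopy classes of simple closed curves, any two of which have geometric intersection number one. By a theorem of Malestein, Rivin and Theran \cite{mrt}, it has at most $2g+1$ elements, and it is \emph{maximum} when equality holds. Let $N(g)$ be the number of $\Mod(S_g)$-orbits of maximum complete $1$-systems. Our main result is:

\begin{mainthm}
\label{main}
There is a constant $C$ such that, for all sufficiently large $g$,
\[
2^{\,g^{4/3}/4}\;\le\; N(g)\;\le\; 2^{\,Cg^{3/2}}.
\]
\end{mainthm}

It was shown in \cite{mrt} that $N(1)=N(2)=1$, and by Aougab \cite{aougab} that $N(g)\ge2$ for $g\ge3$. The best earlier bounds that we know of are those of Aougab and Gaster \cite{ag}:
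\[
\frac{2^{g-3}}{g-1}\;\le\; N(g)\;\le\;(4g^2+2g)!\,.
\]
By analogy with pants decompositions, which fall into $2^{\Theta(g\log g)}$ orbits \cite{bollobas}, they conjectured that $N(g)$ grows at least factorially. Theorem \ref{main} proves this, and shows that $N(g)$ outgrows every power of $g!$.

The examples of \cite{ag} arise from an operation called \emph{stabilization}, which adds a handle at a point of one curve and replaces that curve by three (see \S\ref{background}). Call a system \emph{totally stabilized} if it is obtained from the system on the torus by $g-1$ successive stabilizations, and let $\Nst(g)$ be the number of orbits of such systems. This class includes every example of \cite{ag} (see \cite[Remark 9.3]{ag}). For it we determine the exponent:

\begin{mainthm}
\label{stabilized}
There is a constant $C$ such that, for all sufficiently large $g$,
\[
2^{\,g^{4/3}/4}\;\le\; \Nst(g)\;\le\; 2^{\,Cg^{4/3}\log g}.
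\]
\end{mainthm}

The upper bound here needs only that the system becomes planar after few cuts. A \emph{cut system} on $S_g$ is a union $\mu$ of $g$ disjoint simple closed curves with connected complement. Let $w(\Gamma)$ be the minimum of $\sum_{\gamma\in\Gamma}i(\gamma,\mu)$ over all cut systems $\mu$.

\begin{mainthm}
\label{planar}
There is a constant $C$ such that, for all $g\ge2$ and $w\ge0$, the maximum complete $1$-systems $\Gamma$ on $S_g$ with $w(\Gamma)\le w$ lie in at most
\[
2^{\,C(g^{4/3}+w\log g)\log g}
\]
orbits.
\end{mainthm}

Aougab and Gaster ask whether every maximum complete $1$-system is a stabilization \cite[Question 2]{ag}. If it were, Theorem \ref{stabilized} would apply to $N(g)$ itself. The answer is no.

\begin{proposition}
\label{fano}
There is a maximum complete $1$-system on $S_3$ that is not a stabilization. For every $g\ge3$ there is one on $S_g$ that is not totally stabilized.
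\end{proposition}

We have not been able to close the gap between the exponents in Theorem \ref{main}. In view of Theorem \ref{planar}, the following is a question about systems that meet every cut system many times.

\begin{question}
Is $\log N(g)=g^{4/3+o(1)}$?
\end{question}

Our methods draw on the enumeration of intersection graphs of $n$ pseudo-segments in the plane. For that problem Kyn\v{c}l \cite{kyncl} proved the upper bound $2^{O(n^{3/2}\log n)}$. Fox, Pach and Suk \cite{fps} proved the lower bound $2^{\Omega(n^{4/3})}$ by taking points and lines with many incidences, and pushing each line to either side of each of its points. We use their perturbation, with handles in place of points, and we recover the choices from the $3$-cubes of the dual cube complex, an invariant used in \cite{ag}. Theorem \ref{planar} is an analogue of the upper bound $2^{O(n^{4/3}\log^2n)}$ of \cite{fps} for $x$-monotone pseudo-segments. Both rest on Przytycki's theorem on arcs \cite{przytycki}. Our arcs are not monotone, and we use planar separators instead.

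The upper bound of Theorem \ref{main} starts from the circle packing argument of Aougab and Souto \cite{as}. Their count of orbits of curves is for fixed genus. A recent estimate of Parlier \cite{parlier} for multicurves on a given hyperbolic surface is explicit in $g$, but it contains a factor that is at least exponential in $g^2$. We therefore prove a count that is uniform in the genus and in the metric.

\textbf{Organization of paper.} Conventions and elementary lemmas are in \S\ref{background}. We prove the lower bounds in \S\ref{construction}, the upper bound of Theorem \ref{main} in \S\ref{upper}, and Theorem \ref{planar} in \S\ref{arcs}. In \S\ref{stabilizing} we finish the proof of Theorem \ref{stabilized} and prove Proposition \ref{fano}.

\section{Background}
\label{background}

We refer to \cite{fm} for standard facts about curves on surfaces. All implied constants are absolute. We say that the objects of a class are \emph{determined by $b$ bits} if they can be recovered from binary strings of length at most $b$, so that there are fewer than $2^{b+1}$ of them.

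A \emph{realization} of a complete $1$-system is a choice of smooth simple representatives, without triple points, any two of which meet exactly once and transversally. Over $\F_2$, the intersection matrix of a maximum complete $1$-system has zeros on the diagonal and ones elsewhere. Its kernel is spanned by $(1,\ldots,1)$, so \emph{every proper subset of the system is linearly independent in $H_1(S_g;\F_2)$}. The complementary regions of a realization of a maximum complete $1$-system are disks \cite[Lemma 6.3]{ag}.

The following is standard; compare \cite[Lemma 5.4]{ag}.

\begin{lemma}
\label{minimal}
Let $\lambda$ be a realization, and $\mu$ a union of disjoint essential simple closed curves. Then $\mu$ can be isotoped to meet each $\gamma\in\lambda$ in exactly $i(\gamma,\mu)$ points.
\end{lemma}

\begin{proof}
Put $\mu$ in general position, with as few points on $\lambda$ as possible. Suppose that $\mu$ forms a bigon with a curve of $\lambda$. Among all such bigons take one that is minimal under inclusion, with a side on $\gamma$, say. Its interior misses $\mu$ and $\gamma$. An arc of another curve in the bigon cannot have both ends on $\gamma$, since the two curves meet only once, nor both ends on $\mu$, by minimality. So pushing $\mu$ across the bigon lowers the number of points on $\lambda$ by two, a contradiction. The bigon criterion completes the proof.
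\end{proof}

Three curves of a complete $1$-system \emph{form a $3$-cube} if they have pairwise crossing lifts to the universal cover. (Such lifts give a $3$-cube of the dual cube complex, but we will not need the complex itself.) For $g\ge2$, two lifts cross exactly when their endpoints at infinity link. The property is therefore independent of the realization and is preserved by $\Mod(S_g)$. A \emph{triangle cycle} of three curves in a realization is a loop made of one arc from each curve, joining its crossings with the other two.

\begin{lemma}
\label{cube}
If three curves form a $3$-cube, then each of their triangle cycles lies in their span in $H_1(S_g;\F_2)$.
\end{lemma}

\begin{proof}
The three lifts bound a triangle. Its boundary projects to a null-homotopic loop made of three paths, one along each curve, joining the three crossings. Each path differs from the corresponding arc of the triangle cycle by a multiple of the curve containing it.
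\end{proof}

Now let $\lambda$ realize a maximum complete $1$-system on $S_g$, and let $x$ be a point on exactly one curve $\gamma\in\lambda$. Replace a small disk about $x$ by a one-holed torus $T$. Take the remaining arc of $\gamma$ and two nearby parallel copies of it. Close up these three arcs inside $T$, so as to get simple closed curves $\gamma_1,\gamma_2,\gamma_3$ that pairwise cross once. The result is a maximum complete $1$-system on $S_{g+1}$, which we call a \emph{stabilization} at $x$. This is the stabilization along a curve described in \cite[\S1, \S9]{ag}; a model also appears in the proof of Lemma \ref{standard}. We call $\gamma_1,\gamma_2,\gamma_3$ the \emph{children} of $\gamma$. In the definition of a totally stabilized system, any realization and any point may be used at each step.

\begin{lemma}
\label{handle}
In this situation:
\begin{enumerate}
\item For each $j$ there is a nonseparating simple closed curve $\mu_j\subset T$ with $i(\mu_j,\gamma_j)=0$ and $i(\mu_j,\gamma_k)=1$ for $k\ne j$.
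\item The stabilization spans $H_1(S_{g+1};\F_7)$ if and only if $\lambda$ spans $H_1(S_g;\F_7)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an orthogonal splitting $H_1(S_{g+1};\Z)=H_1(S_g;\Z)\oplus H_1(T;\Z)$. With parallel orientations, $[\gamma_j]=[\gamma]+v_j$, where $v_j$ is the class of the arc $\gamma_j\cap T$. Thus $v_j\cdot v_k=\pm1$ for $j\ne k$. Essential simple arcs and nonseparating simple closed curves in $T$ are classified by their slopes, and the curve of class $v_j$ satisfies (1).

Next, $v_1,v_2$ form a basis, and $v_3=e_1v_1+e_2v_2$ with $e_1,e_2=\pm1$. Hence $[\gamma_3]-e_1[\gamma_1]-e_2[\gamma_2]$ is $\pm[\gamma]$ or $3[\gamma]$. Over $\F_7$, the new span is therefore the sum of the old span and $H_1(T;\F_7)$.
\end{proof}

\section{A family of maximum complete 1-systems}
\label{construction}

Let $D$ be a disk containing $n=2h+1$ properly embedded arcs that pairwise cross once. Each arc joins two opposite points among the $2n$ endpoints on $\partial D$. For each arc, attach a band to $D$ joining its two ends, keeping the surface orientable, and close up the arc through the band. Finally, cap off the boundary components with disks.

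\begin{lemma}
\label{standard}
For $h\ge1$, the result is a totally stabilized maximum complete $1$-system on $S_h$.
\end{lemma}

\begin{proof}
The isotopy classes do not depend on how the arcs are drawn in $D$. Draw three consecutive arcs in a thin strip along a diameter, with their three mutual crossings near one end. The two ends of the strip and the three bands form a surface $T$. It consists of two disks joined by three bands, attached in the same counterclockwise order at both disks, so it is a one-holed torus. The other curves miss $T$, and the three chosen curves are parallel outside $T$.

Replacing $T$ by a single band, and the three curves by one, gives the construction with $n-2$ arcs. For $n=1$ the surface is a sphere. So $n=3$ gives the system on the torus, and each further step is a stabilization.
\end{proof}

Let $g$ be large, and let $s$ be the largest odd integer with $\frac52s^3\le g$. Following Elekes \cite{elekes}, consider the $2s^3$ points of $\{1,\ldots,s\}\times\{1,\ldots,2s^2\}$, and the set $\cL$ of $s^3$ lines with slope in $\{1,\ldots,s\}$ and intercept in $\{1,\ldots,s^2\}$. Each line contains $s$ of the points. After a generic projective transformation, we may assume that all the points lie in the interior of a round disk $D$, and that any two of the lines cross there.

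Let $\cP$ be the set of those points that lie on at least three of the lines. For each $x\in\cP$, fix two distinct lines $\gamma_x,\rho_x\in\cL$ through $x$, and put
\[
E=\{(x,\beta)\in\cP\times\cL:\ x\in\beta,\ \beta\ne\gamma_x,\rho_x\}.
\]
We have discarded at most two incidences at each point, so $|E|\ge s^4-4s^3$. Choose small disjoint disks $D_x$ about the points of $\cP$. For $\epsilon\in\{1,-1\}^E$, we define a system $\Gamma(\epsilon)$ in three steps.

\begin{enumerate}
\item In each $D_x$, keep $\gamma_x$ fixed and move every other line through $x$ slightly off $x$. To do so, translate the line near $x$, and interpolate in an annulus about $x$ in which the lines are disjoint. Choose the translations so that $\beta$ and $\rho_x$ cross $\gamma_x$ on the same side of $x$ if and only if $\epsilon(x,\beta)=1$. Perturb away any remaining triple points. Any two of the arcs still cross exactly once.
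\item Apply Lemma \ref{standard} to get a system on $S_h$, where $2h+1=s^3$.
\item Stabilize at each $x\in\cP$ in turn, using a very small disk and keeping the parallel copies off $\cP$. Write $T_x$ for the new one-holed torus. The genus is now at most $\frac52s^3\le g$. Stabilize further, away from all $D_x$ and $T_x$, until it equals $g$.
\end{enumerate}

At each stabilization, the child that contains the original arc keeps the name of its parent. Thus $\Gamma(\epsilon)$ is a totally stabilized system on $S_g$ with a subset labeled by $\cL$.

\begin{lemma}
\label{recover}
For $(x,\beta)\in E$, the curves $\gamma_x,\rho_x,\beta$ of $\Gamma(\epsilon)$ form a $3$-cube if and only if $\epsilon(x,\beta)=1$.
\end{lemma}

\begin{proof}
After step (1), the three curves bound a triangle $\Delta\subset D_x$, which meets $\gamma_x$ only in one of its sides. If $\epsilon(x,\beta)=1$, then $x\notin\Delta$, so $\Delta$ survives step (3). A lift of $\Delta$ exhibits three pairwise crossing lifts.

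If $\epsilon(x,\beta)=-1$, then $x$ lies on a side of $\Delta$. In $S_g$ the loop $\partial\Delta$ becomes a triangle cycle $z$ that runs once through $T_x$ along $\gamma_x$. By Lemma \ref{handle}(1), some closed curve in $T_x$ meets $z$ an odd number of times. So $[z]\ne0$ in $H_1(S_g;\F_2)$.

Suppose that the three curves form a $3$-cube. By Lemma \ref{cube}, $[z]$ is then a nontrivial combination of $[\gamma_x],[\rho_x],[\beta]$. The map $S_g\to S_h$ that collapses each added one-holed torus back to a disk takes $z$ into $D_x$. Hence the three curves are linearly dependent in $H_1(S_h;\F_2)$. This is impossible, since they form a proper subset of a maximum complete $1$-system on $S_h$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{main} and \ref{stabilized}]
Fix a maximum complete $1$-system $\Gamma$. A mapping class taking $\Gamma(\epsilon)$ to $\Gamma$ induces an injection $\cL\to\Gamma$, and by Lemma \ref{recover} this injection determines $\epsilon$. So each orbit contains $\Gamma(\epsilon)$ for at most $(2g+1)!$ values of $\epsilon$. Therefore
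\[
\log_2\Nst(g)\ge s^4-4s^3-\log_2(2g+1)!=\big((2/5)^{4/3}-o(1)\big)g^{4/3}.
\]
Since $(2/5)^{4/3}>1/4$ and $N(g)\ge\Nst(g)$, both bounds follow.
\end{proof}

\section{Bounding the number of orbits via hyperbolic length}
\label{upper}

We first find a metric in which a given system is short. The argument is that of \cite[Theorem 1.2]{as}, which is stated there for a single curve.

\begin{lemma}
\label{short}
For $g\ge2$, every maximum complete $1$-system on $S_g$ has total length at most $30g^{3/2}$ in some hyperbolic metric.
\end{lemma}

\begin{proof}
A realization is a $4$-valent graph $G$ with $K=g(2g+1)$ vertices, and it is the $1$-skeleton of a cell decomposition of $S_g$. The second barycentric subdivision is a simplicial triangulation with $7K$ vertices on $G$.

By the circle packing theorem \cite[Theorem 4.3]{stephenson}, there is a hyperbolic metric in which the vertices $v$ are the centers of disks of radii $r_v$ with disjoint interiors, and each edge $uv$ has length $r_u+r_v$. Comparing areas gives $\sum\pi r_v^2\le4\pi(g-1)$. By the Cauchy--Schwarz inequality, the length of $G$ is at most
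\[
4\sum_{v\in G}r_v\le4\sqrt{7K\cdot4(g-1)}\le30g^{3/2}.\qedhere
\]
\end{proof}

The upper bound of Theorem \ref{main} follows from Lemma \ref{short} and the next proposition, applied with $n=2g+1$ and $\Lambda=30g^{3/2}$.

\begin{proposition}
\label{uniform}
Let $g\ge2$. The $n$-tuples of essential simple closed curves on $S_g$ that have total length at most $\Lambda$ in some hyperbolic metric lie in $2^{O((g+n)\log g+\Lambda)}$ orbits of $\Mod(S_g)$.
\end{proposition}

\begin{proof}
Let $X$ be a hyperbolic structure on $S_g$. We draw a graph on $X$ and describe each geodesic by a walk in it.

Let $\ell_1,\ell_2,\ldots$ be the lengths of the simple closed geodesics shorter than $1/10$. By the collar theorem \cite[\S4.1]{buser}, there are at most $3g-3$ of these geodesics, and they have disjoint neighborhoods
\[
A_j=[-\omega_j,\omega_j]\times\R/\Z\quad\text{with metric}\quad dr^2+\ell_j^2\cosh^2(r)\,d\theta^2,
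\]
where $\ell_j\cosh\omega_j=1/2$. Here $\omega_j>2$, and the $A_j$ are at distance at least $2$ from one another. Let $X_1$ be the complement of the regions $\{|r|<\omega_j-1\}\subset A_j$. Again by the collar theorem, the injectivity radius is at least $1/20$ at every point of $X_1$.

Put $\delta=1/200$. Let $V$ be a maximal $\delta$-separated subset of $X_1$ containing all the points $(\pm\omega_j,0)$. Let $Y$ be the graph with vertex set $V$ and the following edges:
\begin{enumerate}
\item the geodesic segments of length at most $3\delta$ joining distinct points of $V$;
\item the boundary circles of the $A_j$, as loops based at $(\pm\omega_j,0)$;
\item the segments $\{\theta=0\}$ that cross the $A_j$.
\end{enumerate}
By comparing areas, $|V|=O(g)$, and every ball of radius $2$ contains $O(1)$ points of $V$. An edge of type (1) that meets another edge has its endpoints within distance $2$ of an endpoint of that edge. Thus $Y$ has bounded degree, and each edge meets $O(1)$ others, each in $O(1)$ points or segments.

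The union of the edges is therefore an embedded graph with $O(g)$ vertices and edges, in which each edge of $Y$ is a path of bounded length. Adding $O(g)$ further edges turns it into a cell decomposition, which is specified by the cyclic orders at its vertices. Hence the drawing of $Y$ on $S_g$ is determined up to homeomorphism by $O(g\log g)$ bits.

It remains to show that, given this drawing, the homotopy class of a simple closed geodesic $\gamma$ of length $\ell$ is determined by $O(\log g+\ell)$ bits. If $\gamma$ lies in some $A_j$, it is homotopic to a single loop of $Y$. Otherwise, call a component of $\gamma\cap A_j$ \emph{long} if its length exceeds $1$. There are at most $\ell$ long components in all, and the rest of $\gamma$ lies in $X_1$.

Parametrize a long component by arclength $u\in[0,a]$. Since $\log\cosh$ is $1$-Lipschitz, we have $\ell_j\cosh r(u)\ge e^{-u}/2$, and so $|\theta'(u)|\le2e^u$. After we slide its endpoints at most $1/2$ along $\partial A_j$, the component is therefore homotopic to the $k$th power of a boundary loop, possibly followed by an edge of type (3), where $|k|\le2e^a+2$. Writing $k$ in binary, we can record this in $O(a)$ bits.

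What remains of $\gamma$ is either a closed curve in $X_1$, or at most $\ell$ paths in $X_1$ with endpoints in $V$. Its total length is at most $2\ell$. Divide it into $O(\ell+1)$ pieces of length at most $\delta$, and move each division point to a point of $V$ within distance $\delta$. Each piece becomes a path of length at most $3\delta$ between vertices, so it is homotopic to a constant or to an edge of type (1). Since $Y$ has bounded degree, each such step takes $O(1)$ bits. The initial vertex takes $O(\log g)$ bits.
\end{proof}

\section{Counting arcs on planar surfaces}
\label{arcs}

To prove Theorem \ref{planar}, we cut the surface open and divide it recursively along separators, in the manner of \cite{frederickson}. At each step we discard all but one arc from each homotopy class. We use two known results.

\begin{theorem}[Przytycki \cite{przytycki}]
\label{prz}
On a punctured orientable surface with Euler characteristic $\chi<0$, a set of pairwise non-homotopic essential simple arcs between punctures, any two meeting at most once, has at most $2|\chi|(|\chi|+1)$ elements.
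\end{theorem}

\begin{theorem}[Miller \cite{miller}]
\label{separator}
A triangulation of the sphere with $q$ vertices, carrying nonnegative weights, has a simple cycle of length $O(\sqrt q)$ such that the vertices strictly on either side have at most $2/3$ of the total weight.
\end{theorem}

A \emph{diagram} is a compact connected oriented surface $P$ of genus zero with $m\ge3$ labeled boundary components, together with a finite set $\cA$ of labeled, oriented, properly embedded arcs. We require that the arcs be in general position, have distinct endpoints, and pairwise cross at most once. We write $k$ for the number of arcs and $K$ for the number of crossings.

Two diagrams have the same \emph{type} if some orientation-preserving homeomorphism respects the labels of the boundary components, and takes each arc of the first to an arc homotopic, \emph{with endpoints fixed}, to the corresponding arc of the second. A diagram is \emph{reduced} if its arcs are essential and pairwise non-homotopic, where now the endpoints may slide along $\partial P$. By Theorem \ref{prz}, a reduced diagram satisfies
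\begin{equation}
\label{quadratic}
k\le2m^2.
\end{equation}
A \emph{reduction} of a diagram is obtained by keeping one arc from each essential homotopy class, in the latter sense, and deleting all other arcs.

\begin{lemma}
\label{reduce}
The type of a diagram is determined by the type of a reduction together with $O((k+m)\log(k+m))$ bits.
\end{lemma}

\begin{proof}
An inessential arc cuts off a disk, so it is homotopic with endpoints fixed to an embedded path in $\partial P$. Any other deleted arc $b$ is homotopic with endpoints fixed to a concatenation $uav$, where $a$ is a retained arc, possibly reversed, and $u,v$ are locally injective paths in $\partial P$. We claim that $u$ and $v$ each make fewer than two full turns.

Lift the homotopy to the universal cover. We get lifts $\tilde a,\tilde b$, both running from a boundary line $L$ to a different boundary line $L'$. Let $\tau$ generate the stabilizer of $L$, translating from the initial point of $\tilde a$ toward that of $\tilde b$. Because $\chi(P)<0$, the lines $\tau^jL'$ are distinct. So $\tau\tilde a$ and $\tau^2\tilde a$ are disjoint from each other and from the connected set $\tilde a\cup L'$. If $u$ made two full turns, each of these two translates would separate the initial point of $\tilde b$ from $L'$. Then $b$ would cross $a$ twice, which is excluded. The same argument applies to $v$.

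Now record the labels, the cyclic order of all endpoints on each boundary component, and, for each deleted arc, the arc $a$ (if there is one) and the boundary paths. This takes the stated number of bits. Suppose that two diagrams have the same record, and that $f$ is a homeomorphism identifying the types of their reductions. Since the cyclic orders agree, we can isotope $f$, fixing the endpoints of the retained arcs, until it matches all the endpoints. It then matches the boundary paths, and hence the deleted arcs, up to homotopy with endpoints fixed.
\end{proof}

\begin{lemma}
\label{split}
Let $(P,\cA)$ be a reduced diagram with $m\ge12$, and put $\sigma=\sqrt{K+k+m}$. There is a simple closed curve cutting it into two diagrams whose reductions have parameters $(m_1,k_1,K_1)$ and $(m_2,k_2,K_2)$ satisfying
\begin{gather*}
m_1+m_2=m+2,\qquad 3\le m_1,m_2\le 3m/4,\\
K_1+K_2\le K,\qquad k_1+k_2\le k+O(\sigma).
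\end{gather*}
The type of $(P,\cA)$ is determined by the types of these two reductions together with $O((k+m)\log m)$ bits.
\end{lemma}

\begin{proof}
Collapse each boundary component to a vertex of weight one. The arcs then form a graph in the sphere, whose other vertices are the crossings. Subdivide each edge twice, give all the other vertices weight zero, and add edges to obtain a triangulation with $O(\sigma^2)$ vertices. Theorem \ref{separator} gives a cycle of length $O(\sigma)$. Assign each vertex of the cycle to one of the two sides, in such a way that each side has total weight at most $2m/3$.

Divert the cycle along a small circle about each of its vertices, leaving that vertex on its assigned side, and push it off the edges that it follows. We obtain a simple closed curve $c$ in the interior of $P$, transverse to $\cA$. The statements about $m_1,m_2,K_1,K_2$ follow, since $2m/3+1\le3m/4$.

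Where $c$ is diverted around a boundary component, it may cross many arcs close to their ends, cutting off short \emph{stubs}. There are at most $2k$ stubs. The stubs at any one boundary component are parallel, so altogether they represent $O(\sigma)$ homotopy classes. Apart from these crossings, $c$ meets $\cA$ only $O(\sigma)$ times, because at most four edges of arcs meet at any other vertex. Thus $k+O(\sigma)$ of the subarcs are not stubs, and the bound on $k_1+k_2$ follows.

Since $K\le k^2$, the two diagrams have $O(k+m)$ arcs before reduction. By Lemma \ref{reduce} and \eqref{quadratic}, their types are determined by those of their reductions and $O((k+m)\log m)$ bits. With as many bits again, we record the labels and how the subarcs are joined along $c$.

These data determine the type of $(P,\cA)$. Indeed, given two diagrams with the same data, the homeomorphisms between their corresponding pieces agree on $c\cap\cA$. They can be isotoped, fixing these points, to agree on $c$, and then glued together.
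\end{proof}

\begin{proof}[Proof of Theorem \ref{planar}]
By the results of \S\ref{upper}, we may assume that $w\le g^2$. Using Lemma \ref{minimal}, choose a cut system $\mu$ that meets a realization of $\Gamma$ at most $w$ times. Suppose that some curve $\gamma$ misses $\mu$. Then every other curve meets $\mu$, because two closed curves in a planar surface cannot cross exactly once. In this case, push a finger of $\mu$ alongside one of the other curves until it crosses $\gamma$. This adds at most $4g$ intersection points.

Cutting along $\mu$ now gives a diagram with $m=2g$, $k\le w+4g$ and $K\le3g^2$. As in the proof of Lemma \ref{split}, the orbit of $\Gamma$ is determined by the type of a reduction of this diagram and $O((w+g)\log g)$ bits.

Starting from that reduction, apply Lemma \ref{split} repeatedly. We obtain a binary tree of reduced diagrams, with parameters $m_v,k_v,K_v,\sigma_v$ at the node $v$, whose leaves have $m_v<12$. By \eqref{quadratic}, a leaf has boundedly many arcs and crossings, so it has boundedly many possible types. The orbit of $\Gamma$ is thus determined by
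\begin{equation}
\label{bits}
O\Big(\Big(w+g+\sum_v(k_v+m_v)\Big)\log g\Big)
\end{equation}
bits.

For $j\ge0$, put $t_j=(4/3)^j$, and let $U_j$ be the set of nodes with $2g/t_{j+1}<m_v\le2g/t_j$. Only $O(\log g)$ of these sets are nonempty. Every proper ancestor of a node in $U_j$ lies in some $U_i$ with $i<j$, so the nodes of $U_j$ correspond to subsurfaces with disjoint interiors. Hence $\sum_{v\in U_j}K_v\le3g^2$ and $\sum_{v\in U_j}(m_v-2)\le2g$. Since $m_v\ge3$, it follows that
\[
\sum_{v\in U_j}m_v\le6g\qquad\text{and}\qquad|U_j|\le4t_j.
\]
From \eqref{quadratic} we get a first bound on the number of arcs:
\begin{equation}
\label{fine}
\sum_{v\in U_j}k_v\le24g^2/t_j.
\end{equation}
In particular $\sum_{v\in U_j}\sigma_v^2=O(g^2)$, so $\sum_{v\in U_j}\sigma_v=O(g\sqrt{t_j})$ by the Cauchy--Schwarz inequality. Summing the inequality $k_1+k_2\le k+O(\sigma)$ over all proper ancestors of nodes of $U_j$ gives a second bound:
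\begin{equation}
\label{coarse}
\sum_{v\in U_j}k_v\le w+4g+\sum_{i<j}O(g\sqrt{t_i})=w+O(g\sqrt{t_j}).
\end{equation}
Use \eqref{coarse} when $t_j\le g^{2/3}$, and \eqref{fine} otherwise. Both geometric series sum to $O(g^{4/3})$, so
\[
\sum_v(k_v+m_v)=O(g^{4/3}+w\log g).
\]
Substituting this into \eqref{bits} proves the theorem.
\end{proof}

\section{Stabilized and non-stabilized 1-systems}
\label{stabilizing}

Together with Theorem \ref{planar}, the next lemma gives the upper bound of Theorem \ref{stabilized}, and so completes its proof. The argument uses the familiar division of a tree into heavy and light edges \cite{st}.

\begin{lemma}
A totally stabilized system $\Gamma$ on $S_g$ satisfies
\[
w(\Gamma)\le(2g+1)\big(1+\log_2(2g+1)\big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma_1,\ldots,\Gamma_g=\Gamma$ be a sequence of stabilizations. Joining each stabilized curve to its three children gives a forest, whose roots are the curves of $\Gamma_1$ and whose leaves are the curves of $\Gamma$. Among each three siblings, call one with the most descendant leaves \emph{heavy}, and call the other two \emph{light}. Let $d(\beta)$ be the number of light nodes on the path from a root to $\beta$, including $\beta$. A light child has at most half as many descendant leaves as its parent, so $d(\beta)\le\log_2(2g+1)$.

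It suffices to construct cut systems $\mu^h$ on $S_h$ with $i(\beta,\mu^h)\le1+d(\beta)$ for all $\beta\in\Gamma_h$. For $\mu^1$, take a curve parallel to one of the curves of $\Gamma_1$. Given $\mu^h$, use Lemma \ref{minimal} to put it in minimal position with the realization that is stabilized next, at a point $x\in\gamma$, say. Sliding $\mu^h$ along $\gamma$ if necessary, we may assume that it misses the disk removed at $x$. In $S_{h+1}$ it then meets each child of $\gamma$ as often as it met $\gamma$.

Let $\mu^{h+1}$ be the union of $\mu^h$ and the curve of Lemma \ref{handle}(1) that is disjoint from the heavy child. This is a cut system. The added curve has intersection number one with each light child, and zero with every other curve of $\Gamma_{h+1}$. The required inequalities follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fano}]
Consider the complete graph with vertex set $\Z/7\Z$. Its edges are partitioned by the seven oriented triangles
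\[
\alpha_i:\quad i+1\to i+2\to i+4\to i+1.
\]
These are the lines of the Fano plane, so any two share exactly one vertex. At each vertex $v$, place the edges to $v+d$ in the counterclockwise order
\[
d=1,\,5,\,2,\,3,\,4,\,6.
\]
Thicken the graph accordingly, and cap off the boundary components with disks.

The three triangles through $v$ use the pairs $\{1,3\}$, $\{2,6\}$ and $\{4,5\}$, each of which is opposite in this order. So the $\alpha_i$ are simple closed curves that pairwise cross once. A boundary walk that arrives at a vertex by the step $d$ leaves by the successor of $-d$ in the cyclic order. This rule fixes the steps $1,2,4$ and sends $3\mapsto6\mapsto5\mapsto3$. There are thus three heptagonal faces and seven triangular faces, and the Euler characteristic is $7-21+10=-4$. We have a maximum complete $1$-system on $S_3$.

For $d\in\{1,2,4\}$, the curve that leaves $v$ by the step $d$ is $\alpha_{v-d}$, and the cyclic order shows that $\alpha_{v-d}\cdot\alpha_{v-2d}=1$. So the algebraic intersection matrix is the matrix of Legendre symbols $M_{ij}=\big(\frac{i-j}{7}\big)$. If $J$ is the all-ones matrix, then
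\[
M^{\mathsf T}=-M,\qquad MJ=0,\qquad MM^{\mathsf T}=7I-J.
\]
In a stabilization on $S_3$, two children with parallel orientations have the same algebraic intersection number with each of the four curves that miss $T$. Their rows therefore have inner product of absolute value at least $3$. Distinct rows of $M$ have inner product $-1$, so our system is not a stabilization. (The same computation rules out the more general stabilization along an arc in \cite[\S9]{ag}, where the two new rows have inner product $\pm5$.)

Finally, $M^3=-7M$. Over $\F_7$ we thus have $M^3=0$, so $M$ has rank at most $4$. Since the intersection form has rank $6$, the $\alpha_i$ do not span $H_1(S_3;\F_7)$. By Lemma \ref{handle}(2), stabilizing $g-3$ times gives a system that does not span $H_1(S_g;\F_7)$. By the same lemma, every totally stabilized system does span.
\end{proof}

\end{document}
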